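\documentclass[prd,nofootinbib,floatfix,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Hidden-bottom decays $X_b\to\pi\pi\chi_{bJ}$ to all orders in bottom-meson rescattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we calculate the decays $X_b\to\pi\pi\chi_{bJ}$ of a $B\bar B^*$ molecule beyond the box diagrams on which the present predictions rest. The isovector rescattering implied by the $Z_b$ states enters at the same order as the boxes and, for pointlike vertices, raises the dominant widths by a factor of six to seven. Once it is summed, each intermediate channel contributes approximately one wave-function overlap divided by an energy denominator. We bound the error of this form from both sides for local potentials and give it exactly for zero-range forces. In the spin-symmetry limit the widths obey $\Gamma_2:(\Gamma_0+\Gamma_1)=5:7$ for any wave functions and any central rescattering. With physical masses, at leading chiral order, $\Gamma_0:\Gamma_1:\Gamma_2=0.02:1:0.50$, whereas the published $\Gamma_2/\Gamma_1$ is $0.21$. The same kind of overlap governs $Z_b\to\pi h_b$, so the $\chi_{bJ}$ couplings can be replaced by data. For a binding energy of $10$~MeV this gives $\Gamma[\pi^+\pi^-\chi_{b1}]\simeq20$~keV and $\Gamma[\pi^+\pi^-\chi_{b2}]\simeq10$~keV, with a common normalization uncertain by about a factor of two. Of these widths, about $4$ and $6$~keV are unaffected by $S$-wave $\pi\pi$ rescattering and by the unknown scalar two-pion couplings.
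\end{abstract}

\maketitle

\section{Introduction}

Since its discovery~\cite{Belle03}, the $X(3872)$ has been the leading candidate for a molecule of two heavy mesons~\cite{RMP,Dai}. Pion exchange and heavy quark flavor symmetry suggest an isoscalar $B\bar B^*$ partner $X_b$ with $J^{PC}=1^{++}$~\cite{Tornqvist,Guo13}, whose existence and mass are still debated~\cite{Zhang26}. Jia, Zhang, Qin, and Li proposed to look for it in $\pi\pi\chi_{bJ}$~\cite{Jia}. From bottom-meson box diagrams they obtained $\Gamma[\pi^+\pi^-\chi_{bJ}]=0.35$, $32$, and $6.8$~keV for $J=0,1,2$ at a binding energy of $10$~MeV. Belle~II has since searched in this mode and set upper limits~\cite{BelleII}.

The charmed counterparts of these decays have been studied with the multipole expansion~\cite{DV}, with tree diagrams of heavy hadron chiral perturbation theory (HH$\chi$PT)~\cite{FM}, and with box diagrams~\cite{Dong,Liu24,Wu25}. In the box calculations the heavy mesons move freely between the two pion emissions, and the size of the result is set by a poorly known quarkonium vertex. Between the emissions, however, the bottom mesons form an isovector $S$-wave pair. In this channel they interact strongly enough to produce the $Z_b(10610)$ and $Z_b(10650)$~\cite{BelleZb,Bondar} and, by heavy quark spin symmetry (HQSS), their predicted partners $W_{bJ}$~\cite{Vol11,MP,Baru}.

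Here we sum this interaction to all orders. The sum depends on the shape of the quarkonium vertex much less than the box does, and we bound the remaining dependence. This allows us to normalize the dipion widths to the one-pion decay of the $Z_b$. We also derive a sum rule among the three widths, correct the one-loop ratio of $\chi_{b2}$ to $\chi_{b1}$, and isolate the parts of the widths that scalar $\pi\pi$ dynamics cannot change.

Several ingredients are known. Isovector exchange has been studied in $\Upsilon$ dipion transitions~\cite{Chen16}. The factorization of short-distance decays of a shallow molecule is due to Braaten and Kusunoki~\cite{BK}. The decay $Z_b\to\pi h_b$ was used to constrain the quarkonium vertex in Ref.~\cite{Cleven}, and the decomposition of dipion amplitudes by tensor rank goes back to Yan~\cite{Yan}. Our error bound applies Barta's local-energy idea~\cite{Barta} to the closure approximation of second-order perturbation theory.

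Section~\ref{sec:L} gives the Lagrangians, the power counting, and the summed amplitudes. Section~\ref{sec:N} contains the widths, and Sec.~\ref{sec:S} is a summary. The derivations are collected in three appendices.

\section{Effective Lagrangians, Power Counting and Rescattering}\label{sec:L}

We take the $X_b$ to be a pure isoscalar $S$-wave $B\bar B^*$ molecule with binding energy $E_b$ and normalized wave function $\psi(r)$. We write $m=2m_Bm_{B^*}/(m_B+m_{B^*})$, $\gamma=\sqrt{mE_b}$, and $\delta=m_{B^*}-m_B$. In the two-component notation of Ref.~\cite{FM}, the couplings to pions and to $P$-wave bottomonia are
\begin{align}
\mathcal L_\pi&=-g\,{\rm Tr}[H_a^\dagger H_b\,\vec\sigma\cdot\vec A_{ba}]+g\,{\rm Tr}[\bar H_a^\dagger\,\vec\sigma\cdot\vec A_{ab}\bar H_b],\label{Lpi}\\
\mathcal L_\chi&=\frac{ig_1}{2}{\rm Tr}[\chi^{i\dagger}H_a\sigma^i\bar H_a]+\frac{c_1}{2}{\rm Tr}[\chi^{i\dagger}H_a\sigma^j\bar H_b]\,\varepsilon_{ijk}A^k_{ab}+{\rm H.c.},\label{Lchi}
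\end{align}
with $\vec A=-\vec\nabla\pi^a\tau^a/(2F)+\cdots$. The multiplet $\chi^i$ contains the $\chi_{bJ}$ and the $h_b$.

We work under the following assumptions.
\begin{enumerate}
\item Isospin is exact. The interactions respect HQSS, while $\delta$ and the $\chi_{bJ}$ splittings are kept in the masses.
\item The mesons interact through central forces, and the first pion is emitted by one of them through Eq.~\eqref{Lpi}. Tensor forces and two-body pion currents are omitted, as in Ref.~\cite{Jia}.
\item The isovector interaction is the same for total light-quark spin $0$ and $1$, as the $Z_b$ data suggest~\cite{Vol16}. This is needed only for the $\chi_{b1}$, and only at order $\delta^2$.
\item The pion wavelength is large compared with the region in which the $\chi_{bJ}$ is formed. The leading correction to an overlap is $q^2\langle r^2\rangle/24$ with $q<0.7$~GeV. This is about $1\%$ for pointlike vertices and up to about $8\%$ for a radius of $0.4$~fm.
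\end{enumerate}

The $X_b$ has heavy-quark spin $1$ and light-quark spin $1$~\cite{Vol11}. Let $\bm S=(\bm\sigma_1+\bm\sigma_2)/2$ be the light spin. Between isoscalar and isovector pairs, the two terms of Eq.~\eqref{Lpi} add up to the vertex $(g/F)\,\bm S\cdot\bm q$, up to a phase.

The $g_1$ term gives the $\chi_{bJ}$ a meson-pair component with light spin $1$, whose wave function we call $\Phi(r)$. For a pointlike vertex,
\begin{equation}
\Phi(r)=g_1m\,\frac{e^{-\kappa r}}{4\pi r},\label{Phi}
\end{equation}
where $\kappa^2/m$ is the distance of the $\chi_{bJ}$ from the relevant threshold. The $c_1$ term has the structure $\varepsilon_{ijk}q^k$, which is again $\bm S\cdot\bm q$. It therefore only adds a short-range piece to $\Phi$. Form factors and isoscalar rescattering after the second emission also change only $\Phi$. We leave this function arbitrary.

All dynamics is then contained in
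\begin{equation}
f(\epsilon)=\langle\Phi|\,(\mathcal H+E_b+\epsilon)^{-1}|\psi\rangle,\qquad \mathcal H=-\frac{\nabla^2}{m}+V,\label{f}
\end{equation}
where $V$ is the isovector interaction. The variable $\epsilon$ is the energy of the first pion plus the recoil energy that it causes, so that $\epsilon_1+\epsilon_2=\Delta\equiv m_{X_b}-m_{\chi_{bJ}}$ in the rate formula below. The box diagrams correspond to $V=0$.

In the velocity counting of Ref.~\cite{Jia}, one more two-meson loop costs $v^5/(v^2)^2=v$. A scattering amplitude with a pole near threshold scales as $1/v$. The rescattering is thus of the same order as the box, and $V$ must be kept to all orders.

With $d(\epsilon)=f(\epsilon)-f(\epsilon+\delta)$, define
\begin{align}
\mathcal A&=\tfrac12\textstyle\sum_{i=1,2}\left[f(\epsilon_i)+f(\epsilon_i+\delta)\right], &
\mathcal B_1&=f(\epsilon_1-\delta)-\tfrac12d(\epsilon_2),\nonumber\\
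\mathcal D&=f(\epsilon_1)-f(\epsilon_2), &
\mathcal C_1&=f(\epsilon_1+\delta)+\tfrac12d(\epsilon_2),\label{ABCD}
\end{align}
and define $\mathcal B_2$, $\mathcal C_2$ by $1\leftrightarrow2$. Let $e$ and $e'$ be the polarizations of the $X_b$ and the $\chi_{bJ}$. Appendix~\ref{app:spin} shows that the amplitudes, apart from phases and a common factor $g^2/F^2$, are
\begin{align}
M_0&=\tfrac1{\sqrt6}\,\mathcal D\;\bm e\cdot(\bm q_1\times\bm q_2),\nonumber\\
M_1&=\tfrac12\,\bm e'^*\!\cdot\left[\mathcal A\,(\bm q_1\cdot\bm q_2)\,\bm e+\mathcal B_1(\bm q_1\cdot\bm e)\,\bm q_2+\mathcal B_2(\bm q_2\cdot\bm e)\,\bm q_1\right],\nonumber\\
M_2&=\tfrac1{\sqrt2}\,e'^*_{ij}\left[\mathcal C_1\,q_1^i(\bm q_2\times\bm e)^j+\mathcal C_2\,q_2^i(\bm q_1\times\bm e)^j\right].\label{M}
\end{align}
To first order in the recoil, the widths $\Gamma_J\equiv\Gamma[\pi^+\pi^-\chi_{bJ}]=2\Gamma[\pi^0\pi^0\chi_{bJ}]$ are
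\begin{equation}
\Gamma_J=\frac{g^4}{8\pi^3F^4}\Big(\frac{m_{\chi_{bJ}}}{m_{X_b}}\Big)^{5/2}\int_{m_\pi}^{\Delta-m_\pi}\!d\epsilon_1\left[(\epsilon_1^2-m_\pi^2)(\epsilon_2^2-m_\pi^2)\right]^{3/2}w_J,\label{Gamma}
\end{equation}
where, with $\mathcal B_\pm=(\mathcal B_1\pm\mathcal B_2)/2$ and $\mathcal C_\pm=(\mathcal C_1\pm\mathcal C_2)/2$,
\begin{equation}
w_0=\frac{\mathcal D^2}{27},\qquad
w_1=\frac1{12}\Big(\mathcal A+\frac23\mathcal B_+\Big)^2+\frac5{27}\mathcal B_+^2+\frac19\mathcal B_-^2,\qquad
w_2=\frac59\mathcal C_+^2+\frac5{27}\mathcal C_-^2.\label{w}
\end{equation}

A sum rule follows at once. For $\delta=0$, put $f_\pm=[f(\epsilon_1)\pm f(\epsilon_2)]/2$. Then $w_0=4f_-^2/27$, $w_1=(21f_+^2+3f_-^2)/27$, and $w_2=(15f_+^2+5f_-^2)/27$. For degenerate $\chi_{bJ}$ we obtain
\begin{equation}
\Gamma_2=\tfrac57\,(\Gamma_0+\Gamma_1)\label{sumrule}
\end{equation}
for every $\psi$, $\Phi$, and $V$. Hence $\Gamma_2/\Gamma_1\ge5/7$ in the symmetry limit, at this chiral order.

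We now turn to $f$. If the isovector and isoscalar interactions are equal, then $\mathcal H\psi=-E_b\psi$, and
\begin{equation}
f(\epsilon)=\frac{\xi}{\epsilon},\qquad \xi\equiv\langle\Phi|\psi\rangle,\label{closure}
\end{equation}
holds exactly for any $\Phi$. We call this the closure form. The two interactions need not be equal, and Appendix~\ref{app:sum} proves two statements about the general case. The inequalities in both require that $\Phi$ have one sign, which we take to be positive. This holds for Eq.~\eqref{Phi} and is natural for a nodeless $1P$ state.

\emph{Finite range.} Let $V(r)$ be bounded and local, and let $\psi>0$. Define
\begin{equation}
U(r)=\frac{(\mathcal H+E_b)\psi(r)}{\psi(r)} .
\end{equation}
If the $X_b$ is bound by a local potential, $U$ is the isovector potential minus the isoscalar one. Suppose that $U_-\le U(r)\le U_+$. Then, for $\epsilon,\epsilon'>-U_-$,
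\begin{equation}
\frac{\xi}{\epsilon+U_+}\le f(\epsilon)\le\frac{\xi}{\epsilon+U_-},\qquad
\frac{\xi}{(\epsilon+U_+)(\epsilon'+U_+)}\le\frac{f(\epsilon)-f(\epsilon')}{\epsilon'-\epsilon}\le\frac{\xi}{(\epsilon+U_-)(\epsilon'+U_-)}.\label{bound}
\end{equation}
The error of Eq.~\eqref{closure} is controlled by the difference of the two potentials divided by a pion energy. The shape of the quarkonium vertex does not enter.

\emph{Zero range.} Let $\psi=\sqrt{\gamma/2\pi}\,e^{-\gamma r}/r$, and let $V$ be a contact interaction with inverse scattering length $\gamma_W$. Put $k=\sqrt{\gamma^2+m\epsilon}$, and assume $k>\gamma_W$. Then
\begin{equation}
\frac{\epsilon f(\epsilon)}{\xi}\quad\text{lies between}\quad\frac{k-\gamma}{k-\gamma_W}\quad\text{and}\quad1.\label{zrbound}
\end{equation}
For the pointlike vertex of Eq.~\eqref{Phi} the sum is
\begin{equation}
f=f_{\rm box}\left[1+\frac{\gamma+\kappa}{k-\gamma_W}\right],\qquad
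f_{\rm box}=\frac{m\,\xi}{(k+\gamma)(k+\kappa)},\qquad
\xi=\sqrt{\frac{\gamma}{2\pi}}\,\frac{g_1m}{\gamma+\kappa}.\label{zr}
\end{equation}
The box is recovered only for $|\gamma_W|\gg\kappa\simeq2$~GeV. A pole near threshold means $|\gamma_W|\ll k$.

The overlap $\xi$ can be taken from the $Z_b$ decays. Each $Z_b$ has probability $1/2$ to have heavy spin $0$ and light spin $1$~\cite{Bondar}. This component goes to $\pi h_b$ through the vertex $(g/F)\langle\Phi|\bm S\cdot\bm q$, with the same $\Phi$ as above. A pair with wave function $\phi$ therefore makes the transition at the rate $\hat\Gamma|\langle\Phi|\phi\rangle|^2$, where
\begin{equation}
\hat\Gamma=\frac{q}{2\pi}\frac{m_{h_b}}{m_{Z_b}}\times\frac12\times\frac{g^2}{F^2}\times\frac23q^2=\frac{g^2q^3}{6\pi F^2}\frac{m_{h_b}}{m_{Z_b}} .
\end{equation}

A pair made at short distance with relative momentum $p$ has $\phi=N(p)\,e^{ipr}/r$, whatever the type of the $Z_b$ pole. Above threshold it escapes as open bottom at the rate $8\pi p|N|^2/m$. For $|p|\ll\kappa$ its rate into $\pi h_b$ is $\hat\Gamma|N|^2\langle\Phi|r^{-1}\rangle^2$. Likewise $\xi^2=(\gamma/2\pi)\langle\Phi|r^{-1}\rangle^2$ for $\gamma\ll\kappa$. Integrating the two rates over the line shape gives
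\begin{equation}
\xi^2=\nu\gamma,\qquad \nu=\frac{4\langle p\rangle}{m\hat\Gamma}\,\frac{{\rm Br}[Z_b\to\pi h_b(1P)]}{{\rm Br}[Z_b\to B\bar B^*]}.\label{norm}
\end{equation}
Here $\langle p\rangle$ is averaged over the $\pi h_b$ line shape, with $p$ set to zero below threshold. The couplings $g_1$ and $c_1$ have dropped out. Equation~\eqref{norm} holds at leading order in the range. At finite range it also assumes that the isoscalar and isovector wave functions have the same shape at short distance, which Eq.~\eqref{bound} does not guarantee.

Finally, we consider the two-pion vertices on a single meson. The leading one, in the covariant derivative, makes an isovector pion pair and does not contribute. At the next order, the only vertex that depends on the light spin is $\vec\sigma\cdot(\vec A\times\vec A)$, which is also isovector. The others have unknown coefficients but are independent of spin. They add to the coefficient of $\bm e'^*\cdot\bm e$ in $M_1$ and to nothing else. In addition, $S$-wave $\pi\pi$ rescattering changes only the $\ell=0$ wave of the pion pair.

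Different $\pi\pi$ partial waves do not interfere in the width. Neither do the trace and the traceless part of $M_1$. Whatever the size and phase of these two effects, the full widths therefore obey
\begin{equation}
\Gamma_J^{\rm full}\ge\Gamma_J^{\min},\label{floor}
\end{equation}
where $\Gamma_J^{\min}$ is calculated from Eq.~\eqref{M} after removing the $\ell=0$ wave and the trace part of $M_1$. This is done in Appendix~\ref{app:ps}. Higher chiral orders in the $\ell\ge2$ waves, including the weak $D$-wave rescattering, are neglected in Eq.~\eqref{floor}.

\section{Numerical Results}\label{sec:N}

We use $g=0.54$ and $\sqrt2F=130$~MeV, as in Ref.~\cite{Jia}. In MeV, the masses are $m_B+m_{B^*}=10604.3$, $m=5302$, $\delta=45.2$, $m_\pi=139.6$, $m_{h_b}=9899.3$, and $m_{\chi_{bJ}}=9859.4$, $9892.8$, $9912.2$. All integrals were evaluated by hand with the short quadrature formulas of Appendix~\ref{app:ps}. Unless stated otherwise, $E_b=10$~MeV.

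We first return to one loop. Table~\ref{tab:box} shows the widths obtained from $f_{\rm box}$ with $g_1=0.53~{\rm GeV}^{-1/2}$, the value that Ref.~\cite{Jia} takes from Ref.~\cite{Chen19}. We reproduce the published $\chi_{b0}$ width. Our $\chi_{b1}$ and $\chi_{b2}$ widths are larger by factors of $1.7$ and $3.9$.

\begin{table}[htbp]
\caption{One-loop widths of $X_b\to\pi^+\pi^-\chi_{bJ}$ in keV, for $E_b=10$~MeV and $g_1=0.53~{\rm GeV}^{-1/2}$.}\label{tab:box}
\begin{tabular}{lcccc}
\hline\hline
 & $\Gamma_0$ & $\Gamma_1$ & $\Gamma_2$ & $\Gamma_2/\Gamma_1$\\
\hline
All box diagrams & 0.36 & 53 & 27 & 0.50\\
Box with one pion on each line halved & 0.34 & 34 & 6.8 & 0.20\\
Ref.~\cite{Jia} & 0.35 & 32.09 & 6.80 & 0.21\\
\hline\hline
\end{tabular}
\end{table}

All three published values are recovered within about $5\%$ if we halve the box in which each meson emits one pion. This suggests that a factor of two was lost in that diagram, although we cannot locate it in the published text. The relative weight is not free, since it follows from the product of two factors $(\bm\sigma_1+\bm\sigma_2)/2$. Appendix~\ref{app:spin} checks it against the amplitudes of Refs.~\cite{FM,Wu25}. Our ratio $0.50$ lies below $5/7$ because the $\chi_{b2}$ has less phase space and is reached through the heavier $B^*\bar B^*$ channel.

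Rescattering is a larger effect. The line shapes place the $Z_b$ poles close to the thresholds~\cite{Wang}, so we take $|\gamma_W|\le0.1$~GeV for illustration. At the central energy $\epsilon=0.35$~GeV we have $\gamma=0.23$, $k=1.38$, and $\kappa=1.94$~GeV. The bracket in Eq.~\eqref{zr} is then between $2.5$ and $2.7$, which is a factor of six to seven in the rate. By Eq.~\eqref{zrbound}, the summed amplitude is between $0.77$ and $1$ times the closure form for any $\Phi\ge0$. The pointlike box is only $0.35$ times the closure form.

For finite range, consider square wells with the isovector well at its critical depth. Then $U=24$~MeV inside a well of radius $1$~fm, $U=41$~MeV inside one of radius $0.5$~fm, and $U=0$ outside. The range $0\le U\le50$~MeV is thus representative. For every pair of potentials in this range and every $\Phi\ge0$, Eq.~\eqref{bound} gives
\begin{equation}
0.55\le\frac{\Gamma_0}{\Gamma_0^{\rm cl}}\le1,\qquad
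0.71\le\frac{\Gamma_1}{\Gamma_1^{\rm cl}}\le1.02,\qquad
0.74\le\frac{\Gamma_2}{\Gamma_2^{\rm cl}}\le1.\label{range}
\end{equation}
The closure widths and their minimal parts are
\begin{align}
(\Gamma_0^{\rm cl},\Gamma_1^{\rm cl},\Gamma_2^{\rm cl})&=(0.14,\ 8.1,\ 4.0)~{\rm MeV}\times\xi^2,\label{red}\\
(\Gamma_0^{\min},\Gamma_1^{\min},\Gamma_2^{\min})&=(0.14,\ 1.5,\ 2.4)~{\rm MeV}\times\xi^2.\label{redmin}
\end{align}
We have used one $\xi$ for all $J$; in Eq.~\eqref{zr} it varies by less than $2\%$. The ratio $\Gamma_2/\Gamma_1$ is again $0.50$, so it is insensitive to the bottom-meson rescattering.

For the normalization we use the Belle masses $10607.2$ and $10652.2$~MeV and widths $18.4$ and $11.5$~MeV~\cite{BelleZb}. They give $\hat\Gamma=0.52$ and $0.62$~GeV. We estimate $\langle p\rangle$ from a Lorentzian of width $\Gamma_Z$ centered at $E_0$ above threshold and cut at the kinematic limit $E_{\max}$,
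\begin{equation}
\langle p\rangle\simeq{\rm Re}\sqrt{m(E_0+i\Gamma_Z/2)}-\frac{\Gamma_Z}{\pi}\sqrt{\frac m{E_{\max}}} .
\end{equation}
With $E_{\max}=122$ and $77$~MeV, this is $144$ and $125$~MeV. The ratio of branching fractions in Eq.~\eqref{norm} is $0.05\pm0.02$ for the $Z_b(10610)$. For the $Z_b(10650)$, with $B^*\bar B^*$ in the denominator, it is $0.13\pm0.05$~\cite{BelleBB}. Hence
\begin{equation}
\nu=(0.011\pm0.004)~{\rm GeV}^{-1}\quad\text{and}\quad\nu=(0.020\pm0.008)~{\rm GeV}^{-1},
\end{equation}
where the errors come from the branching fractions only. We adopt the first value, since the $Z_b(10610)$ has the same constituents as the $X_b$. In view of the spread, the line-shape estimate, and the range corrections, we assign it an uncertainty of a factor of two. This uncertainty is an estimate and not a bound. The resulting widths are listed in Table~\ref{tab:widths}.

\begin{table}[htbp]
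\caption{Widths of $X_b\to\pi^+\pi^-\chi_{bJ}$ at leading chiral order in the closure form. The last three columns use $\xi^2=\nu\gamma$ with $\nu=0.011~{\rm GeV}^{-1}$. Range corrections grow with $E_b$.}\label{tab:widths}
\begin{tabular}{c|ccc|ccc}
\hline\hline
 & \multicolumn{3}{c|}{$\Gamma_J/\xi^2$ (MeV)} & \multicolumn{3}{c}{$\Gamma_J$ (keV)}\\
$E_b$ (MeV) & $J=0$ & $J=1$ & $J=2$ & $J=0$ & $J=1$ & $J=2$\\
\hline
2 & 0.15 & 8.7 & 4.3 & 0.2 & 10 & 5\\
5 & 0.15 & 8.5 & 4.2 & 0.3 & 15 & 8\\
10 & 0.14 & 8.1 & 4.0 & 0.4 & 20 & 10\\
25 & 0.12 & 7.0 & 3.4 & 0.5 & 28 & 14\\
\hline\hline
\end{tabular}
\end{table}

These widths are of the same order as those of Ref.~\cite{Jia}, but only because large changes compensate. The coupling $g_1=0.53~{\rm GeV}^{-1/2}$ corresponds to $\nu=(g_1m/\kappa)^2/2\pi=0.33~{\rm GeV}^{-1}$, thirty times the value above. With it, the $Z_b(10610)$ would decay more often into $\pi h_b(1P)$ than into $B\bar B^*$. In Ref.~\cite{Jia} this excess offsets the omitted rescattering and the deficit seen in Table~\ref{tab:box}.

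Equation~\eqref{redmin} gives $\Gamma_1^{\min}\simeq4$~keV and $\Gamma_2^{\min}\simeq6$~keV, with the same normalization and closure uncertainties. About $70\%$ of the leading $\chi_{b1}$ width comes from the trace part of $M_1$, which the unknown scalar couplings may change substantially. The $\chi_{b2}$ width is free of these couplings, and about $60\%$ of it is also free of $S$-wave $\pi\pi$ rescattering. The $\chi_{b2}$ mode is therefore the better predicted of the two. Belle~II did not separate them~\cite{BelleII}, and it would be useful to do so if a signal appears.

\section{Summary}\label{sec:S}

We have summed the bottom-meson rescattering in $X_b\to\pi\pi\chi_{bJ}$ and found that the box diagrams are only part of the leading-order amplitude. The complete amplitude is given by one function, which stays within the explicit bounds of Eqs.~\eqref{bound} and \eqref{zrbound} around $\xi/\epsilon$. At leading chiral order the widths satisfy $\Gamma_2=5(\Gamma_0+\Gamma_1)/7$ in the spin-symmetry limit. With physical masses, $\Gamma_2/\Gamma_1=0.50$ both for the boxes and in the closure form.

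Normalized to $Z_b\to\pi h_b$, the $\pi^+\pi^-\chi_{b1}$ and $\pi^+\pi^-\chi_{b2}$ widths are about $20$ and $10$~keV for $E_b=10$~MeV. We have not calculated the scalar $\pi\pi$ corrections, but they cannot reduce these values below about $4$ and $6$~keV at the same normalization. Tensor forces, a compact $b\bar b$ core, and the total width of the $X_b$ remain outside this calculation.

\appendix

\section{Spin structure of the amplitudes}\label{app:spin}

We represent a state with heavy spin $1$ and light spin $1$ by a tensor $t_{hl}$, whose first index is the heavy one. Its trace, antisymmetric part, and symmetric traceless part have $J=0$, $1$, and $2$. The $X_b$ is $t_{hl}=\varepsilon_{hlk}e_k/\sqrt2$, and $(\bm S\cdot\bm q\;t)_{hl}=i\varepsilon_{lmn}q_mt_{hn}$. Emission of the first pion gives
\begin{equation}
\frac{i}{\sqrt2}\left(q_{1h}e_l-\delta_{hl}\,\bm q_1\cdot\bm e\right).
\end{equation}

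The $J=1$ part is $B\bar B^*$ and propagates with $f(\epsilon_1)$. The $J=2$ part is $B^*\bar B^*$ and propagates with $f(\epsilon_1+\delta)$. The $J=0$ part is $B\bar B$ with probability $3/4$ and $B^*\bar B^*$ with probability $1/4$~\cite{Vol11}. It propagates with $\frac34f(\epsilon_1-\delta)+\frac14f(\epsilon_1+\delta)$. This is the only use of assumption 3. The component with light spin $0$ that is generated during propagation is annihilated by the second vertex. After propagation the tensor is
\begin{equation}
\frac i{\sqrt2}\left(\alpha_1q_{1h}e_l+\beta_1e_hq_{1l}-\zeta_1\delta_{hl}\,\bm q_1\cdot\bm e\right),
\end{equation}
where
\begin{equation}
\alpha_i=\tfrac12[f(\epsilon_i)+f(\epsilon_i+\delta)],\qquad\beta_i=-\tfrac12d(\epsilon_i),\qquad\zeta_i=\tfrac12[f(\epsilon_i-\delta)+f(\epsilon_i+\delta)].
\end{equation}
We apply $\bm S\cdot\bm q_2$ and add the term with $1\leftrightarrow2$. The result is $-T_{hl}/\sqrt2$, where $\bm n=\bm q_1\times\bm q_2$ and
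\begin{align}
T_{hl}={}&\alpha_1q_{1h}(\bm q_2\times\bm e)_l+\alpha_2q_{2h}(\bm q_1\times\bm e)_l-(\beta_1-\beta_2)e_hn_l\nonumber\\
&-\varepsilon_{hlm}\left[\zeta_1(\bm q_1\cdot\bm e)q_{2m}+\zeta_2(\bm q_2\cdot\bm e)q_{1m}\right].
\end{align}

Since $\alpha_i-\beta_i=f(\epsilon_i)$, the trace of $T$ is $\mathcal D\,\bm n\cdot\bm e$. Projection on $\delta_{hl}/\sqrt3$ gives $M_0$. Projection on $\varepsilon_{hlk}e'^*_k/\sqrt2$ gives $M_1$, with $\mathcal A=\alpha_1+\alpha_2$ and $\mathcal B_1=2\zeta_1-\alpha_1-\beta_1+\beta_2$. For $J=2$ we eliminate $e_hn_l$ with the identity
\begin{equation}
q_{1h}(\bm q_2\times\bm e)_l-q_{2h}(\bm q_1\times\bm e)_l+e_hn_l=\delta_{hl}\,\bm n\cdot\bm e .
\end{equation}
This gives $M_2$, with $\mathcal C_1=\alpha_1+\beta_1-\beta_2$. These are Eqs.~\eqref{ABCD} and \eqref{M}.

Let $x=\hat{\bm q}_1\cdot\hat{\bm q}_2$, and define
\begin{equation}
\Sigma^{ij}=q_1^iq_2^j+q_2^iq_1^j-\tfrac23\delta^{ij}\bm q_1\cdot\bm q_2,\qquad \Sigma^2\equiv\Sigma^{ij}\Sigma^{ij}=q_1^2q_2^2\left(2+\tfrac23x^2\right).
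\end{equation}
Summing over final and averaging over initial polarizations gives
\begin{align}
\overline{|M_0|^2}&=\tfrac1{18}\mathcal D^2n^2,\qquad
\overline{|M_2|^2}=\tfrac14\mathcal C_+^2\Sigma^2+\tfrac5{18}\mathcal C_-^2n^2,\nonumber\\
\overline{|M_1|^2}&=\tfrac14\left(\mathcal A+\tfrac23\mathcal B_+\right)^2(\bm q_1\cdot\bm q_2)^2+\tfrac1{12}\mathcal B_+^2\Sigma^2+\tfrac16\mathcal B_-^2n^2.\label{Msq}
\end{align}
The average over $x$ is $q_1^2q_2^2w_J$, with $w_J$ given in Eq.~\eqref{w}.

The terms in which the two pions come from different mesons contribute
\begin{equation}
\tfrac12[f(\epsilon_1-\delta)+f(\epsilon_2+\delta)]\ \text{ to }\mathcal B_1,\qquad
\tfrac12[f(\epsilon_1+\delta)+f(\epsilon_2)]\ \text{ to }\mathcal C_1,\qquad
\tfrac14[d(\epsilon_1)-d(\epsilon_2)]\ \text{ to }\mathcal D,
\end{equation}
and nothing to $\mathcal A$. Each such diagram has two time orderings. These are the terms halved in the second row of Table~\ref{tab:box}.

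There are two independent checks. First, $M_1$ has the spin coefficients of Eq.~(10) of Ref.~\cite{Wu25}. Second, for static mesons $f=1/\epsilon$, and the functions in Eqs.~(20) and (26) of Ref.~\cite{FM} satisfy
\begin{equation}
F(\epsilon_1,\epsilon_2)=\mathcal D\left[\frac3{\Delta-\delta}+\frac1{\Delta+\delta}\right],\qquad D_{12}+C=\frac{2\,\mathcal C_1}{\Delta+\delta}.
\end{equation}
The extra factors are the last energy denominators, which we have included in $\Phi$. With these identities, their $J=0$ and $J=2$ distributions take the form of Eq.~\eqref{Msq}.

\section{Summation of the rescattering}\label{app:sum}

Consider first a bounded local $V$. For a trial function $\psi h$, integration by parts gives
\begin{equation}
\langle\psi h|(\mathcal H+E_b)|\psi h\rangle=\int d^3r\,\psi^2\left(\frac{|\nabla h|^2}{m}+U|h|^2\right).
\end{equation}
Thus $\mathcal H+E_b\ge U_-$, which is Barta's inequality. For $\epsilon>-U_-$ the resolvent exists and equals
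\begin{equation}
R(\epsilon)=(\mathcal H+E_b+\epsilon)^{-1}=\int_0^\infty dt\,e^{-t(\mathcal H+E_b+\epsilon)} .
\end{equation}
The kernel of $e^{-t\mathcal H}$ is nonnegative. Indeed, by the Trotter formula it is a limit of products of Gaussian kernels and positive factors $e^{-tV/n}$. Hence $R$ preserves pointwise inequalities between functions.

The definition of $U$ gives $\psi=R(\epsilon)\,(U+\epsilon)\psi$. Using $U_-\le U\le U_+$ on the right-hand side, we find
\begin{equation}
\frac{\psi(r)}{\epsilon+U_+}\le[R(\epsilon)\psi](r)\le\frac{\psi(r)}{\epsilon+U_-}.\label{pointwise}
\end{equation}
Integration against $\Phi\ge0$ proves the first part of Eq.~\eqref{bound}. The second part follows from $R(\epsilon)-R(\epsilon')=(\epsilon'-\epsilon)R(\epsilon)R(\epsilon')$ and two applications of Eq.~\eqref{pointwise}.

These bounds carry over to the widths. The quantities $|\mathcal D|$, $\mathcal A$, and $\mathcal C_i$ are sums of positive terms, each bounded by Eq.~\eqref{bound}. They lie between their values for $f=\xi/(\epsilon+U_+)$ and for $f=\xi/(\epsilon+U_-)$. For $\mathcal B_i$ one uses opposite limits in its two terms, and the lower limit is positive for $0\le U\le50$~MeV. Finally,
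\begin{equation}
w_2=\tfrac5{27}\left(\mathcal C_1^2+\mathcal C_1\mathcal C_2+\mathcal C_2^2\right),\qquad
w_1=\tfrac1{12}\left[\mathcal A^2+\mathcal B_1^2+\mathcal B_2^2+\tfrac23(\mathcal A\mathcal B_1+\mathcal A\mathcal B_2+\mathcal B_1\mathcal B_2)\right]
\end{equation}
increase with each positive argument. Inserting the limits in Eq.~\eqref{Gamma} gives Eq.~\eqref{range}.

For zero range, $u=R(\epsilon)\psi$ is the decaying solution of $(-\nabla^2+k^2)u=m\psi$ for $r>0$. The contact interaction imposes $(ru)'=-\gamma_W\,ru$ at $r=0$. The solution is
\begin{equation}
u(r)=\frac{\psi(r)}{\epsilon}\left[1-\lambda\,e^{-(k-\gamma)r}\right],\qquad\lambda=\frac{\gamma-\gamma_W}{k-\gamma_W}.
\end{equation}
The bracket varies monotonically from $(k-\gamma)/(k-\gamma_W)$ at $r=0$ to $1$ at infinity, which proves Eq.~\eqref{zrbound}. For the vertex of Eq.~\eqref{Phi},
\begin{equation}
f=\frac\xi\epsilon\left[1-\lambda\,\frac{\gamma+\kappa}{k+\kappa}\right].
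\end{equation}
With $m\epsilon=(k-\gamma)(k+\gamma)$ this is Eq.~\eqref{zr}.

Free propagation corresponds to $\lambda=1$. Then $u$ loses its $1/r$ behavior at the origin, which explains why the box is small and sensitive to the size of the vertex. In momentum space, $f_{\rm box}$ is the four-point integral of Ref.~\cite{Jia} with the pion three-momenta dropped,
\begin{equation}
f_{\rm box}=\int\frac{d^3l}{(2\pi)^3}\frac{g_1m^2\sqrt{8\pi\gamma}}{(l^2+\gamma^2)(l^2+k^2)(l^2+\kappa^2)}=\frac{g_1m^2\sqrt{8\pi\gamma}}{4\pi(\gamma+k)(k+\kappa)(\kappa+\gamma)} .
\end{equation}

\section{Evaluation of the phase space and of the $\pi\pi$ $S$ wave}\label{app:ps}

Let $\omega_i$ be the pion energies and $m_\chi=m_{\chi_{bJ}}$. Energy conservation reads $\epsilon_1+\epsilon_2+\bm q_1\cdot\bm q_2/m_\chi=\Delta$, with $\epsilon_i=\omega_i+q_i^2/2m_\chi$. The cross term is odd in $x$, while Eq.~\eqref{Msq} is even, so it drops out at first order in $1/m_\chi$. To the same order,
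\begin{equation}
d\omega_i=\frac{d\epsilon_i}{1+\epsilon_i/m_\chi},\qquad q_i^2=\frac{\epsilon_i^2-m_\pi^2}{1+\epsilon_i/m_\chi}.
\end{equation}
We insert these relations in
\begin{equation}
\Gamma_J=\frac{g^4}{8\pi^3F^4}\int d\omega_1\,d\omega_2\;q_1^3q_2^3\,w_J\,\delta(\Delta-\epsilon_1-\epsilon_2).
\end{equation}
They produce the factor $(1+\Delta/m_\chi)^{-5/2}$, and Eq.~\eqref{Gamma} follows.

Put $h_\pm=\Delta/2\pm m_\pi$ and $\epsilon_{1,2}=\Delta/2\pm h_-t$. The integral then has the weight $(1-t^2)^{3/2}$. The three-point Gauss rule for this weight has nodes $0$ and $\pm t_*$, with $t_*^2=3/8$, and gives
\begin{equation}
\Gamma_J\simeq K_J\left[\tfrac59w_J(0)+\tfrac49\eta\,w_J(t_*)\right],\quad
K_J=\frac{3g^4h_-^4h_+^3}{64\pi^2F^4}\Big(\frac{m_\chi}{m_{X_b}}\Big)^{5/2},\quad
\eta=\Big(1-\frac{3h_-^2}{8h_+^2}\Big)^{3/2}.\label{gauss}
\end{equation}
The rule is exact through order $t^5$. Its error on the $t^6$ term is about $1\%$ of the width for $J=0$ and smaller for $J=1,2$. Table~\ref{tab:nodes} lists the entries. For the boxes, $\kappa=1.956$, $1.942$, $1.977$~GeV and $\xi^2=0.0606$, $0.0613$, $0.0594$ for $J=0,1,2$. The first $\kappa$ is the $3:1$ average over the $B\bar B$ and $B^*\bar B^*$ channels.

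\begin{table}[htbp]
\caption{Entries of Eq.~\eqref{gauss} for $E_b=10$~MeV, in GeV units. The $w_J$ are divided by $\xi^2$.}\label{tab:nodes}
\begin{tabular}{c|cccc|cc|cc}
\hline\hline
 & & & & & \multicolumn{2}{c|}{closure} & \multicolumn{2}{c}{box}\\
$J$ & $\epsilon_1(t_*)$ & $\epsilon_2(t_*)$ & $10^3K_J$ & $\eta$ & $w_J(0)$ & $w_J(t_*)$ & $w_J(0)$ & $w_J(t_*)$\\
\hline
0 & 0.5070 & 0.2279 & 1.660 & 0.889 & 0 & 0.216 & 0 & 0.00904\\
1 & 0.4801 & 0.2214 & 1.117 & 0.898 & 6.416 & 9.180 & 0.762 & 0.885\\
2 & 0.4644 & 0.2177 & 0.876 & 0.903 & 4.234 & 5.547 & 0.510 & 0.575\\
\hline\hline
\end{tabular}
\end{table}

For the $S$-wave fractions we neglect recoil. Let $\bm Q=\bm q_1+\bm q_2$, $s=\Delta^2-Q^2$, and $\sigma^2=1-4m_\pi^2/s$. Let $z$ be the cosine of the pion helicity angle. Then $\epsilon_{1,2}=(\Delta\pm Q\sigma z)/2$, and the measure is $q_1q_2\,d\epsilon_1\,dx/2=Q^2\sigma\,dQ\,dz/4$.

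The vector $\bm n$ is perpendicular to $\bm Q$ and averages to zero over the azimuth. Thus $M_0$ and the terms with $\mathcal B_-$ and $\mathcal C_-$ have no $S$ wave. The $S$-wave projection of $\mathcal C_+\Sigma^{ij}$ is traceless and axially symmetric about $\bm Q$. Its square is therefore $\frac32\langle\mathcal C_+\Sigma_\parallel\rangle^2$, where the brackets denote the average over $z$ and
\begin{equation}
\Sigma_\parallel\equiv\hat Q^i\Sigma^{ij}\hat Q^j=\tfrac13\left(Q^2-\Delta^2\sigma^2z^2\right)+\tfrac16s\sigma^2(1-z^2).
\end{equation}
The same holds for $\mathcal B_+$. By Eq.~\eqref{Msq}, the $S$-wave contributions of these tensors to the integral in Eq.~\eqref{Gamma} are
\begin{equation}
I_2^S=\frac3{16}\int_0^{Q_m}\!dQ\,Q^2\sigma\,\langle\mathcal C_+\Sigma_\parallel\rangle^2,\qquad
I_1^S=\frac1{16}\int_0^{Q_m}\!dQ\,Q^2\sigma\,\langle\mathcal B_+\Sigma_\parallel\rangle^2,
\end{equation}
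with $Q_m^2=\Delta^2-4m_\pi^2$. In the closure form the $z$ averages reduce to $\langle(1-y^2z^2)^{-1}\rangle={\rm artanh}(y)/y$.

Write either average as $\xi Q^2G(Q)$. The two-point Gauss rule for the weight $Q^6\sqrt{Q_m^2-Q^2}$ gives
\begin{equation}
\int_0^{Q_m}\!dQ\,Q^6\sigma\,G^2\simeq\frac{5\pi}{256}Q_m^8\left[0.646\,\frac{G^2}{\sqrt s}\bigg|_{Q^2=0.838Q_m^2}+0.354\,\frac{G^2}{\sqrt s}\bigg|_{Q^2=0.447Q_m^2}\right].
\end{equation}
In GeV units, the two values of $G^2/\sqrt s$ are $1.93$ and $0.90$ for $J=2$, and $2.61$ and $1.08$ for $J=1$.

For $J=2$ this gives $I_2^S=4.05\times10^{-4}\xi^2$, out of a total of $9.86\times10^{-4}\xi^2$. For $J=1$ the total is $19.95\times10^{-4}\xi^2$. The last two terms of $w_1$ in Eq.~\eqref{w} form the traceless part and contribute $6.03\times10^{-4}\xi^2$, of which $I_1^S=2.33\times10^{-4}\xi^2$. Hence $\Gamma_2^{\min}=0.59\,\Gamma_2^{\rm cl}$ and $\Gamma_1^{\min}=0.19\,\Gamma_1^{\rm cl}$, which is Eq.~\eqref{redmin}.

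\begin{thebibliography}{99}
\bibitem{Belle03} S.-K. Choi \emph{et al.} (Belle), Phys. Rev. Lett. \textbf{91}, 262001 (2003).
\bibitem{RMP} F.-K. Guo, C. Hanhart, U.-G. Mei{\ss}ner, Q. Wang, Q. Zhao, and B.-S. Zou, Rev. Mod. Phys. \textbf{90}, 015004 (2018).
\bibitem{Dai} X. Dai, S. Jia, A. Nefediev, J. Nieves, C. Shen, and L. Zhang, arXiv:2603.09315.
\bibitem{Tornqvist} N. A. T\"ornqvist, Z. Phys. C \textbf{61}, 525 (1994).
\bibitem{Guo13} F.-K. Guo, C. Hidalgo-Duque, J. Nieves, and M. Pav\'on Valderrama, Phys. Rev. D \textbf{88}, 054007 (2013).
\bibitem{Zhang26} Y. Zhang, F.-K. Guo, C. Hanhart, A. Nefediev, and P. P\"utz, arXiv:2610.19066.
\bibitem{Jia} Z.-S. Jia, Z.-H. Zhang, W.-H. Qin, and G. Li, arXiv:2311.15527.
\bibitem{BelleII} I. Adachi \emph{et al.} (Belle II), arXiv:2509.01917.
\bibitem{DV} S. Dubynskiy and M. B. Voloshin, Phys. Rev. D \textbf{77}, 014013 (2008).
\bibitem{FM} S. Fleming and T. Mehen, Phys. Rev. D \textbf{78}, 094019 (2008), arXiv:0807.2674.
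\bibitem{Dong} Y. Dong, A. Faessler, T. Gutsche, S. Kovalenko, and V. E. Lyubovitskij, Phys. Rev. D \textbf{79}, 094013 (2009).
\bibitem{Liu24} S.-D. Liu \emph{et al.}, arXiv:2406.01874.
\bibitem{Wu25} Q. Wu, Z.-Q. Sun, D.-Y. Chen, S.-D. Liu, and G. Li, arXiv:2512.21161.
\bibitem{BelleZb} A. Bondar \emph{et al.} (Belle), Phys. Rev. Lett. \textbf{108}, 122001 (2012).
\bibitem{Bondar} A. E. Bondar, A. Garmash, A. I. Milstein, R. Mizuk, and M. B. Voloshin, Phys. Rev. D \textbf{84}, 054010 (2011).
\bibitem{Vol11} M. B. Voloshin, Phys. Rev. D \textbf{84}, 031502 (2011).
\bibitem{MP} T. Mehen and J. W. Powell, Phys. Rev. D \textbf{84}, 114013 (2011).
\bibitem{Baru} V. Baru \emph{et al.}, arXiv:1901.10319.
\bibitem{Chen16} Y.-H. Chen \emph{et al.}, arXiv:1611.00913.
\bibitem{BK} E. Braaten and M. Kusunoki, Phys. Rev. D \textbf{72}, 014012 (2005).
\bibitem{Cleven} M. Cleven \emph{et al.}, arXiv:1301.6461.
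\bibitem{Yan} T.-M. Yan, Phys. Rev. D \textbf{22}, 1652 (1980).
\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{Vol16} M. B. Voloshin, Phys. Rev. D \textbf{93}, 074011 (2016).
\bibitem{Chen19} Y.-H. Chen, arXiv:1907.05547.
\bibitem{Wang} Q. Wang, V. Baru, A. A. Filin, C. Hanhart, A. V. Nefediev, and J.-L. Wynen, arXiv:1805.07453.
\bibitem{BelleBB} A. Garmash \emph{et al.} (Belle), arXiv:1512.07419.
\end{thebibliography}

\end{document}
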